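\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\step}[1]{\vskip 0.2cm\noindent{\bf (#1)}}

\begin{document}

\title{Classical Conductivity in a Random Magnetic Field\\
Beyond the Advection-Diffusion Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dc conductivity of a classical 2D electron gas in a
smooth random magnetic field from the Boltzmann equation, keeping the
full cyclotron motion. For a short-range correlated lattice ensemble of
fields we prove that, once the scattering time $\tau$ passes a threshold
set by the cyclotron radius, the enhancement over the Drude value grows
as $\tau^{4/7}$, and not as the $\tau^{10/13}$ of advection-diffusion
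theory. For a power-law distribution of saddle heights the exponent is
$1-1/(\nu d_f)$. The proof rests on a Poincar\'e inequality for the
network of nearly critical contours.
\end{abstract}

\maketitle

In a strong perpendicular magnetic field with a smooth random component
(RMF), the cyclotron orbits of a two-dimensional electron gas drift
around closed contours of the field. They are released only by
exponentially weak nonadiabatic processes \cite{Fogler,Evers} or by
impurity scattering. Drift and scattering together can carry far more
current than scattering alone. Zielinski {\em et al.} \cite{Z} measured
the ratio $R=\sigma_{xx}^{\rm RMF}/\sigma_{xx}$ of the conductivities
with and without the RMF. They analyzed it by reducing the Boltzmann
equation \cite{HS} to an advection-diffusion equation, for which a
percolation argument \cite{Isi} predicts
\begin{equation}\label{old}
R\approx P^{\alpha_0},\qquad \alpha_0=\frac{1+\nu d_f}{2+\nu d_f}.
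\end{equation}
Here $P=\delta\omega\,\tau$ is the spread of the cyclotron frequency
times the transport time, $\nu$ is the correlation-length exponent of the
contours and $d_f$ is their dimension. Ordinarily $\alpha_0=10/13$.
Within the advection-diffusion model, Eq.~(\ref{old}) is supported by
variational estimates that assume certain properties of the contours
\cite{FP}, and by simulations \cite{Zhang}.

That model treats collisions as infinitesimal steps. In fact a collision
moves the guiding center by a cyclotron radius, while the layer of
contours that carries the current keeps narrowing as $\tau$ grows.
Polyakov {\em et al.} \cite{Pol} noticed this for antidots in a smooth
potential. They estimated that when the layer is thinner than one step,
the diffusion constant is $v_d\xi(\xi/v_d\tau)^{3/7}$, with $v_d$ the
drift speed and $\xi$ the correlation length. Their scaling argument does
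not control the correlations between successive flights, the exchange of
electrons between contours, or the accuracy of the drift approximation
over long times. To our knowledge it has not been proved in any model.

In this Letter we prove such a law for the Boltzmann equation in a RMF,
with no drift or gradient approximation. We also extend it to
non-Gaussian saddle statistics of the kind considered in Ref.~\cite{Z}.
The result replaces Eq.~(\ref{old}) at long scattering times.

We first specify the model. Lengths are measured in units of the
correlation length $\xi_B$ and times in units of the inverse mean
cyclotron frequency $1/\omega_0$, and $\epsilon=v_F/\omega_0\xi_B$. To the
sites $\br_i$ of the unit triangular lattice we attach independent
variables $U_i$, with density proportional to $|U|^\gamma$ on
$[-\frac12,\frac12]$, where $\gamma\ge0$. The local cyclotron frequency is
$b=1+\kappa\psi$, with $0<\kappa\le1$ and
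\[
\psi=\sum_iU_iw_i,\qquad
w_i(\br)=\frac{\varphi(\br-\br_i)}{\sum_j\varphi(\br-\br_j)} .
\]
Here $\varphi(\br)=\exp[-1/(\frac9{16}-|\br|^2)]$ for $|\br|<\frac34$, and
$\varphi=0$ otherwise. This field is smooth and independent of
$\epsilon$. On a triangle or a bond of the lattice it involves only the
values at the vertices. Contours reconnect at the sites, so the $U_i$ are
the saddle heights, and
\[
\nu=\tfrac43(1+\gamma),\qquad d_f=\tfrac74 .
\]

Let ${\bf n}=(\cos\theta,\sin\theta)$ be the direction of motion. Free
flight is generated by
$A=\epsilon\,{\bf n}\cdot\nabla+b\,\partial_\theta$. Let $\Pi$ be the
average over $\theta$, and $Q=1-\Pi$. The collision integral $\cC$ is
symmetric, rotation invariant, has transport time $\tau$, and satisfies
$Q/C_0\le\tau\cC\le C_0Q$. This covers every cross section bounded above
and below, in particular point impurities, for which $\cC=Q/\tau$. The
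conductivity is proportional to
\begin{equation}\label{kubo}
D=\langle V\chi\rangle,\qquad (\lambda+\cC-A)\chi=V\equiv\epsilon\cos\theta ,
\end{equation}
and the dc limit is $\lambda\to0^+$. Brackets denote the average over
disorder, a period cell and $\theta$, under which $A$ is skew-adjoint.
Without the RMF, $D$ has the Drude value $\epsilon^2\tau/2(1+\tau^2)$.

\vskip 0.2cm
\noindent{\bf Theorem.} {\em Fix $\kappa$, $\gamma$, $C_0$ and any
$M>2+\nu d_f$. As $\epsilon\to0$,
\begin{equation}\label{main}
D=\epsilon^{2+o(1)}\,(\epsilon^2\tau)^{-1/(\nu d_f)},
\end{equation}
uniformly for $\epsilon^{-(2+\nu d_f)}\le\tau\le\epsilon^{-M}$ and
$0<\lambda\le1/\tau$.}
\vskip 0.2cm

By uniformity, Eq.~(\ref{main}) holds for both the upper and the lower
limit as $\lambda\to0$. Since $P$ is a fixed multiple of $\tau$, it says
that above $P_*=\epsilon^{-(2+\nu d_f)}$
\begin{equation}\label{new}
R=\epsilon^{o(1)}P_*^{\alpha_0}\Big(\frac P{P_*}\Big)^{\alpha_1},\qquad
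\alpha_1=1-\frac1{\nu d_f}<\alpha_0 .
\end{equation}
For $\gamma=0$ we get $P_*=\epsilon^{-13/3}$ and $\alpha_1=4/7$.

The idea of the proof is as follows. The function $u=x+\chi$ varies little
along orbits, and little across a cyclotron radius, with errors controlled
by $D$. We show that this forces $u$ to be nearly constant on {\em all}
the long contours in a region at once. Both bounds on $D$ follow from this
one inequality.

Fix a small $\delta>0$ and put
\[
L=\lceil(\epsilon^2\tau)^{4/7}\rceil,\quad h=L^{-(1-4\delta/3)/\nu},\quad
S=hL^{7/4}.
\]
Roughly, $L$ is the size of a contour that is covered in one flight, $h$
is the range of levels at which such contours occur, and $S$ is their area
in a box of side $L$. The lower limit on $\tau$ gives
$h\le\epsilon L^\delta$, and we take $\delta$ so small that
$\epsilon L^\delta\to0$. We write $X\lesssim Y$ if $X\le L^{C\delta}Y$ for
small $\epsilon$, with $C$ independent of $\delta$. It suffices to prove
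\begin{equation}\label{goal}
S/\tau\lesssim D\lesssim S/\tau .
\end{equation}
We also use a long time $\Theta=\epsilon^{-K_1}$, a tolerance
$\zeta=\epsilon^{K_2}$ and an order of expansion $N$, chosen successively
so that $1\ll K_1\ll K_2\ll N$. A quantity is {\em negligible} if these
choices make it smaller than any prescribed power of $\epsilon$. Integrals
over regions include the average over $\theta$.

\step{i} We start with the local control of $u$. Equation (\ref{kubo})
gives $Au=(\lambda+\cC)\chi$ and $D=\langle\chi(\lambda+\cC)\chi\rangle$.
Since $Qu=Q\chi$ and $\|\lambda+\cC\|\le C/\tau$,
\begin{equation}\label{energy}
\cE\equiv(Qu)^2+\tau^2(Au)^2,\qquad\langle\cE\rangle\le C\tau D .
\end{equation}
Write $\cE(B)$ for the integral of $\cE$ over $B$. If $B$ is a disc of
radius $a\ge\epsilon$ and $u_B$ is the mean of $u$ on it, then
\begin{equation}\label{crude}
\int_B(u-u_B)^2\le C(a/\epsilon)^C\,\cE(3B).
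\end{equation}
To see this, take flights of duration $t\le t_0$, a small constant. Along
a flight, $\Pi u$ changes by $\int Au$ minus the change in $Qu$. Square
this, and integrate over $t$ and the starting point. For a fixed starting
position $\br$, the map $(t,\theta)\mapsto\br(t)$ has Jacobian
$O(\epsilon^2)$. It covers a disc of radius $c\epsilon$ about $\br$,
because at $t=t_0$ it winds once around that disc. Hence
\[
\epsilon^{-2}\!\!\iint\limits_{\br\in B,\ |\br-\br'|<c\epsilon}\!\!
[\Pi u(\br)-\Pi u(\br')]^2\le C\cE(3B).
\]
Chaining through small squares gives Eq.~(\ref{crude}).

\step{ii} Next we need the adiabatic invariant, which we construct
following Kruskal \cite{Kruskal}. With $\theta$ as the time, the motion is
$d\br/d\theta=\epsilon{\bf n}/b$. Periodic averaging \cite{SVM} provides,
for any $N'$, a substitution
$\br={\bf X}+\sum_{j\le N'}\epsilon^j\Xi_j({\bf X},\theta)$ for which
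$d{\bf X}/d\theta={\bf W}({\bf X})+O(\epsilon^{N'+1})$. The $\Xi_j$ are
polynomials in ${\bf n}$, $1/b$ and its derivatives. The first nonzero
order is the gradient drift,
\begin{equation}\label{drift}
A{\bf X}=\tfrac12\epsilon^2\,\hat{\bf z}\times\nabla b^{-1}+O(\epsilon^3).
\end{equation}

Let $\vartheta=({\bf a}-\epsilon{\bf n})\cdot d\br$ with
${\rm curl}\,{\bf a}=b$, so that $d\vartheta(A,\cdot)=0$. Let
${\cal J}({\bf X})=\oint\vartheta$ be the action of the ring traced by
$\theta$ at fixed ${\bf X}$. In the coordinates $({\bf X},\theta)$ we have
${\bf W}+\partial_\theta=A/b+O(\epsilon^{N'+1})$, and therefore
\[
{\bf W}\cdot\nabla{\cal J}=\int_0^{2\pi}\!
d\vartheta({\bf W}+\partial_\theta,\partial_\theta)\,d\theta
=O(\epsilon^{N'+1}).
\]
For constant $b$ the action is exactly $-\pi\epsilon^2/b$. Take $N'=N+1$,
and define $1+\kappa I(\br,\theta)$ as the Taylor polynomial of
$-\pi\epsilon^2/{\cal J}$ of order $N$ in $\epsilon$. Then
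\begin{equation}\label{inv}
|AI|\le C\epsilon^N,\qquad
|I-\psi|\le C\epsilon\max_{1\le j\le N}|\nabla^j\psi| ,
\end{equation}
and $I$ depends only on $\theta$ and on $b$ and its derivatives at $\br$.

Two consequences will be used. First, at fixed $(\br,\theta)$ the
invariant depends on just three of the $U_i$, and
$\partial I/\partial U_i\ge\frac14$ for one of them. Its probability
density is thus bounded. Second, when $\br$ lies on the bond $ij$,
\begin{equation}\label{barrier}
\min(U_i,U_j)-\zeta\le I\le\max(U_i,U_j)+\zeta .
\end{equation}
Indeed, $|\nabla^kw_j|\le Cw_j^{1-1/K}$ for any $K$ and $k\le N$, and
$C\epsilon w^{1-1/K}\le w+(C\epsilon)^K$. For $U_i\le U_j$ we have
$\psi=U_i+(U_j-U_i)w_j$, so Eq.~(\ref{inv}) with $K=K_2+1$ gives the left
inequality. The right one is symmetric.

At {\em level} $t$, color a site black if $U_i>t$ and white otherwise. The
bonds with ends of different colors link up, through the triangles, into
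the percolation interfaces. An {\em arc} is a connected piece of an
interface. By Eq.~(\ref{barrier}), the set $|I-t|\le\zeta$ can cross only
these bonds, as long as no nearby $U_i$ is within $3\zeta$ of $t$.

Call a bond {\em steep} if its end values are above $\frac14$ and below
$-\frac14$. Draw the square of side $\frac15$ centered on its midpoint,
with two sides parallel to the bond. From the formula for $\psi$, the
derivative of $\psi$ along the bond is bounded away from zero in the
square. Moreover $|\psi|>\frac16$ on the two sides perpendicular to the
bond, and on the part of the bond outside the square. The set $|I|\le3h$
therefore passes through the square as a thin tube. Let $Y$ be the
component of ${\bf X}$ normal to the bond, measured from the bond. In the
square, $(I,Y,\theta)$ are coordinates with Jacobian of order one. By
Eq.~(\ref{drift}), $AY$ has one sign there and is of order $\epsilon^2$.

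On each steep bond we place {\em gates} $p$ at the multiples $Y_p$ of
$\epsilon$ with $|Y_p|\le\frac1{20}$. The set
\[
\cG_p=\{|I|\le3h,\ |Y-Y_p|\le\epsilon\}
\]
has volume $O(h\epsilon)$ and lies over a disc $B_p$ of radius
$C\epsilon L^\delta$. Let $c_p=u_{B_p}$. By Eq.~(\ref{crude}), for the
gates in any region,
\begin{equation}\label{gates}
\sum_p\int_{B_p}(u-c_p)^2\lesssim\cE\big(\textstyle\bigcup_p3B_p\big).
\end{equation}

\step{iii} We now turn to the statistics of the arcs. At level $t$ the
black fraction differs from $\frac12$ by a multiple of $|t|^{1+\gamma}$.
We use the following theorems on site percolation \cite{SW,Kesten,Nolin}.
There is a length $\xi(t)=|t|^{-\nu+o(1)}$ such that the minority color
joins a given site to distance $a$ with probability at most
$Ce^{-ca/\xi(t)}$. For radii $a<a'\le\xi(t)$, uniformly in $t$, an annulus
is crossed by two, or four, arms of alternating color with probability
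\begin{equation}\label{arms}
(a/a')^{1/4}\,a'^{\,o(1)},\quad\text{or}\quad(a/a')^{5/4}\,a'^{\,o(1)} .
\end{equation}
On these scales, boxes of fixed shape are crossed by either color with
probability bounded below. Arms can be given prescribed landing zones, and
prolonged through disjoint corridors of fixed shape, at the cost of a
constant factor.

Let $H=[-2h,2h]$. A site has $U_i\in H$ with probability $q$ of order
$L^{-3/4+\delta}$. Put
\begin{gather*}
\rho=L^{1-\delta},\qquad m=L^{1-2\delta},\qquad s=L^{1-12\delta},\\
\ell=L^{7/4-4\delta},\qquad \eta=hL^{-33\delta}.
\end{gather*}
Both $\xi(h)$ and $\xi(2h)$ equal $L^{1-4\delta/3+o(1)}$, which lies
between $m$ and $\rho$. An arc is {\em long} if its diameter exceeds
$\rho\ln L$. The {\em block} $\Lambda_k$ is the lattice hexagon of side
$10L$ centered at $L\br_k$, and $\Lambda_k^+$ is the concentric one of
side $11L$. The {\em cell} $k$ is the Voronoi cell of $L\br_k$ in the
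lattice of block centers.

Take a site $i\in\Lambda^+$ with $U_i\in H$. At level $U_i$, follow the
interfaces outward from the rim of the six triangles around $i$. Call an
exit from the rim {\em far} if its interface reaches distance $s$ before
returning. The other exits are joined in pairs by {\em short strands}, so
the number of far exits is even. We call $i$ a {\em switch} if it has at
least four far exits. (The role of such pivotal sites is familiar from
Ref.~\cite{GPS}.) If $i$ has any far exit, we call the bonds at $i$ and on
its short strands {\em exceptional}. Finally, let $\cT_t$ be the part of
$\{|I-t|\le\zeta\}$ that lies over triangles touched by level-$t$ arcs in
$\Lambda^+$ of diameter at least $\rho$.

A block is {\em good} if the following hold.

(a) In $\Lambda^+$, arcs of diameter $\rho$ or more occur only for
$|t|<h$. The cell contains a long arc at level $0$.

(b) For all $t\in H$, every arc in $\Lambda^+$ of diameter at least $\rho$
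crosses at least $\ell$ steep bonds.

(c) There are at most $\ell/4$ exceptional bonds.

(d) The values of distinct switches differ by at least $\eta$.

(e) $\int_H|\cT_t|\,dt\le\zeta hL^{7/4+2\delta}$.

Goodness depends only on the sites within $12L$ of the center. We claim
that its probability tends to one.

The first part of (a) follows from exponential decay for black paths at
level $h$ and white paths at level $-h$. The second part follows from box
crossing in the many disjoint boxes of side $C\rho\ln L$. For (e), the
bounded density of $I$ and Eq.~(\ref{arms}) give
$\langle|\cT_t|\rangle\le\zeta L^2m^{-1/4+o(1)}\le\zeta L^{7/4+\delta}$,
and Markov's inequality applies.

For (c), suppose a bond at distance $d\le s$ from $i$ is made exceptional
by $i$. At level $U_i$ there are then four arms from $i$ and two from the
bond, each to distance $d/3$, and two arms from distance $2d$ to $s$.
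These events are independent. Up to a factor $L^{o(1)}$, the mean number
of exceptional bonds is therefore at most
\[
L^2q\sum_{d\le s}d\,d^{-5/4}d^{-1/4}(d/s)^{1/4}\le CL^{7/4-5\delta}\ll\ell .
\]

For (d), fix the values of two sites at distance $d$. If both are
switches, each has four arms to distance $\min(d,s)/3$ at its own level.
If $2d<s$, the first also has four arms from $2d$ to $s$. Up to
$L^{o(1)}$, the mean number of pairs violating (d) is at most
\[
\frac{q^2\eta}hL^2\Big[\sum_{d\le s}d\,d^{-5/2}\Big(\frac ds\Big)^{5/4}
+L^2s^{-5/2}\Big]\le CL^{-\delta}.
\]

For (b) we use a second moment argument along the interface. With
probability tending to one, no two values in $\Lambda^+$ are within
$L^{-5}$. It is then enough to treat a grid of polynomially many levels,
so fix $t$. An arc of diameter $\rho$ contains a crossing of a horizontal
or vertical strip of width $\rho/2$. There are polynomially many choices
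for its first bond. Fix one, explore the interface from it, and stop if it
returns to the starting line. Consider the moment at which its tip first
reaches depth $2jm$, with $j\ge1$. Everything deeper is unexplored. Say
that black is on the left.

Take a bond $e$ within $m/100$ of the point $m/2$ ahead of the tip.
Require a black path from one end of $e$ that goes out to radii
$(0.7m,0.8m)$ about the tip and turns counterclockwise there until it
meets the explored sites. Require a white path from the other end that
goes in to radii $(0.2m,0.3m)$ and turns clockwise until it meets them. By
Eq.~(\ref{arms}) and the prolongation of arms, this has conditional
probability at least $m^{-1/4-o(1)}$. The two paths form a crosscut of the
slit half-plane, which meets the forward ray from the tip with net
intersection number one. So it separates the tip from infinity, with its
black end on the black bank of the slit and its white end on the white
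bank. The interface can pass it only at $e$, and must do so before
reaching depth $2(j+1)m$.

Let $Z$ count the steep bonds $e$ with this property. Given the colors,
such a bond is steep with probability bounded below, so
$\langle Z\rangle\ge m^{7/4-o(1)}$. Two such bonds at distance $d$ each
have two arms to distance $d/3$. Hence
$\langle Z^2\rangle\le m^{2+o(1)}\sum_{d\le m}d\,d^{-1/2}=m^{7/2+o(1)}$.
By the Paley--Zygmund inequality, $Z\ge\ell$ with conditional probability
at least $L^{-o(1)}$, whatever the past. There are about $L^\delta/4$
values of $j$. The interface thus crosses the strip with fewer than $\ell$
steep bonds with probability at most $\exp(-L^{\delta/2})$. A union bound
proves (b), and with it the claim.

\step{iv} The long arcs of a good block are connected to one another, in
the following sense. Interpolate the $U_i$ linearly on the triangles of
$\Lambda$, and call the components of the level sets {\em contours}. At
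levels other than the $U_i$, they are the maximal arcs in $\Lambda$.

{\em Persistence.} Let a contour at level $t$ have diameter at least
$10\rho$. Let $t'\in H$, with no switch value between $t$ and $t'$. Then
all nonexceptional bonds of the contour lie on one level-$t'$ arc in
$\Lambda^+$, of diameter at least $7\rho$.

By (b) and (c), every piece of arc of diameter $\rho$ contains a
nonexceptional bond. Trim the contour so that it starts and ends on such
bonds, cutting it open first if it is a loop. Its nonexceptional bonds
span a distance of at least $7\rho$. Now move the level from $t$ to $t'$,
so that the sites change color one at a time. The arc is affected only if
it uses a bond at the changing site $i$. As $\rho\gg s$, this site has a
far exit, and hence exactly two. The ends of the arc are not exceptional.
It therefore enters through one far exit, runs along bonds at $i$ and
short strands, and leaves through the other. After the change, the two far
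exits are again joined by such a passage, since all other exits are paired
by short strands. Only exceptional bonds have been added or removed. The
arc thus stays within $2\rho$ of the original contour, so it remains in
$\Lambda^+$ and the induction continues.

{\em Chaining.} Any two long contours are joined by a sequence of contours
in which consecutive members cross a common run of bonds of diameter at
least $10\rho$.

Because $\Lambda$ is simply connected, its contours are the points of a
tree \cite{Reeb}. A contour on the tree path between the two given ones
separates them. A connected set of diameter $d\ll L$ cuts off from
$\Lambda$ only pieces of diameter $O(d)$. So all these contours have
diameter at least $c\rho\ln L$. They cross the same bonds until the path
reaches a contour through a site $i$. That contour consists of at most six
legs, which start at $i$ and end at $i$ or on $\partial\Lambda$. Its
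complementary faces correspond to the branches of the tree at this point,
and the contour just inside a face follows all the legs that bound the
face. The path arrives and leaves through two faces of diameter at least
$\rho\ln L$. The legs of diameter less than $11\rho$ form a connected set
that is too small to separate these two faces. We can therefore pass from
one to the other by crossing only the remaining legs. Each crossing gives
two contours with a common run of the required size, which proves the
statement.

\step{v} We can now prove the Poincar\'e inequality. In a good block, let
$\cN$ be the set of gates on the nonexceptional steep bonds of long
contours, at all levels. Let $c_\Lambda$ be the mean of $c_p$ over $\cN$,
and let $\cE_\Lambda$ be the integral of $\cE$ within $12L$ of the center.
Then
\begin{equation}\label{poinc}
\epsilon|\cN|\lesssim L^{7/4},\qquad
\epsilon\sum_{p\in\cN}(c_p-c_\Lambda)^2\lesssim\cE_\Lambda/h .
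\end{equation}

Fix a smooth bump $f\ge0$ supported in $[-1,1]$, and put
$f_t=f((I-t)/\zeta)$ for $t\in H$. Fix a smooth monotone step $F$ that
rises from $0$ to $1$ on $[-1,1]$, and put $F_p=F((Y-Y_p)/\epsilon)$.
Define the flux through a gate, and the flux average of $u$, by
\[
j_p=\int f_t\,AF_p,\qquad m_p(t)=\frac1{j_p}\int u\,f_t\,AF_p ,
\]
with integrals over the square. By (ii), $|j_p|$ is of order
$\epsilon^2\zeta$. The weight defining $m_p$ is a probability density on
$\cG_p\cap\{|I-t|\le\zeta\}$, bounded by $C/\epsilon\zeta$. Let
\[
G(t)=\epsilon\sum_p[m_p(t)-c_p]^2
+\frac{\tau^2}\zeta\int_{|I-t|\le\zeta}\!\!(Au)^2+\cE_\Lambda ,
\]
where the sum is over the gates in $\Lambda^+$ and the integral is over
the triangles touching $\Lambda^+$. Jensen's inequality and
Eq.~(\ref{gates}) give $\int_HG\,dt\lesssim\cE_\Lambda$.

The switch values cut $H$ into intervals. By (d), those that meet $(-h,h)$
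have length at least $\eta$, and their number is $\lesssim1$. In each of
them we choose one level $t$ such that no site within $12L$ has
$|U_i-t|\le3\zeta$, and
\[
|\cT_t|\lesssim\zeta L^{7/4},\qquad G(t)\lesssim\cE_\Lambda/h .
\]
By (e) and Markov's inequality, each of the three conditions excludes at
most a quarter of the interval. Call the maximal arcs in $\Lambda^+$ at
the chosen levels, with diameter at least $\rho$, {\em representatives}. A
steep bond on one of them contributes at least $c\zeta$ to $|\cT_t|$. So
they have $\lesssim L^{7/4}$ steep bonds in total, and by (b) their number
is $\lesssim1$.

Orient a representative, with $Y$ increasing along it. Let $p_0$ be its
first gate and $p$ a later one. Let $\Gamma$ rise as $F_{p_0}$ at $p_0$,
equal $1$ over the triangles up to $p$, fall as $1-F_p$ at $p$, and vanish
elsewhere. By (ii) and Eq.~(\ref{barrier}), its jumps lie outside the
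support of $f_t$, so $\Gamma f_t$ is smooth. Integration by parts gives
\[
j_p(m_p-m_{p_0})=\int\Gamma f_t\,Au+\int(u-m_{p_0})\,\Gamma Af_t .
\]
Since $|Af_t|\le C\epsilon^N/\zeta$, Eq.~(\ref{crude}) shows that the last
term divided by $j_p$ is a negligible multiple of $\cE_\Lambda^{1/2}$. The
first integral is supported in $\cT_t$. Schwarz's inequality and
$\epsilon^2\tau\simeq L^{7/4}$ then give
$(m_p-m_{p_0})^2\lesssim L^{-7/4}G(t)$. Summing over the gates of the
representative, we find
\begin{equation}\label{one}
\epsilon\sum_p(c_p-m_{p_0})^2\lesssim\cE_\Lambda/h .
\end{equation}

If two representatives share $\ell/2$ steep bonds, Eq.~(\ref{one}) shows
that the squared difference of their constants $m_{p_0}$ is
$\lesssim\cE_\Lambda/h\ell\lesssim\cE_\Lambda/S$. By (a) and persistence,
each contour of diameter at least $10\rho$ has all its nonexceptional
bonds on one representative. By chaining, (b) and (c), the representatives
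of any two long contours are joined by a sequence in which neighbors share
$\ell/2$ steep bonds. A shortest such sequence has $\lesssim1$ members.
Hence the squared differences of all these constants are
$\lesssim\cE_\Lambda/S$. Summing Eq.~(\ref{one}) gives the bound in
Eq.~(\ref{poinc}) with one of these constants in place of $c_\Lambda$.
Passing to the mean can only lower the sum.

Let $\cG_\Lambda=\bigcup_{p\in\cN}\cG_p$. Equations (\ref{gates}) and
(\ref{poinc}) yield
\begin{equation}\label{poinc2}
|\cG_\Lambda|\lesssim S,\qquad
\int_{\cG_\Lambda}(u-c_\Lambda)^2\lesssim\cE_\Lambda .
\end{equation}
Two adjacent good blocks both contain the long level-$0$ arc of (a). By
(b) and (c), their sets $\cN$ share the gates of $\ell/2$ bonds, and so
\begin{equation}\label{adj}
(c_\Lambda-c_{\Lambda'})^2\lesssim(\cE_\Lambda+\cE_{\Lambda'})/S .
\end{equation}

\step{vi} To pass to the whole plane, let $n=\lceil L^\delta\rceil$ and
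measure distances between blocks in units of $L$. A block is {\em live} if
a path of good blocks joins it to distance $n$. Let $\Omega_k$ be the
event that every cluster of bad blocks within $100n$ of $k$ has diameter
less than $n/100$. Bad blocks are rare and have a finite range of
dependence, so by the Peierls argument $\Omega_k$ fails with probability
at most $e^{-cn}$. On $\Omega_k$, each such cluster is surrounded by a
circuit of good blocks. Within $50n$ of $k$, every path of cells of
diameter $n$ therefore contains a live one, and any two live blocks are
joined by $O(n^2)$ nearby good ones.

On $\Omega_k$, let $\bar c_k$ be the mean of $c_\Lambda$ over the live
blocks within $n$ of $k$. Otherwise let it be the mean of $u$ over cell
$k$. Let $\cE_k$ be the integral of $\cE$ over the blocks within $200n$ of
$k$, so that $\langle\cE_k\rangle\lesssim L^2\tau D$. By Eq.~(\ref{adj}),
on $\Omega_k\cap\Omega_{k'}$ and for $k'$ within $20n$ of $k$,
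\begin{equation}\label{coarse}
(\bar c_k-\bar c_{k'})^2\lesssim\cE_k/S .
\end{equation}
The same bound holds on $\Omega_k$ with $\bar c_{k'}$ replaced by
$c_\Lambda$, for any live block in that range. In all cases,
Eq.~(\ref{crude}) bounds these squared differences, and
$\int_{\rm cell}(u-\bar c_k)^2$, by $\epsilon^{-C}\cE_k$. We refer to this
as the crude bound. Its exponent does not depend on $K_1$, $K_2$ or $N$.

Let $x_k$ be the abscissa of the center of cell $k$. Then
$\bar\chi_k=\bar c_k-x_k$ is stationary and square integrable. For two
cells that are neighbors along the $x$ axis, it follows that
$\langle\bar c_{k'}-\bar c_k\rangle=L$. Use Eq.~(\ref{coarse}) on
$\Omega_k\cap\Omega_{k'}$, and Schwarz's inequality with the crude bound
on the complement. We obtain $L\lesssim(L^2\tau D/S)^{1/2}$, which is the
lower bound in Eq.~(\ref{goal}).

\step{vii} For the upper bound, let $\cG$ be the union of the
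$\cG_\Lambda$ over live blocks. Introduce an auxiliary damping rate, and
the damped displacement along the backward orbit $z_{-t}$ of a point $z$
of phase space:
\begin{gather*}
\mu=L^{5\delta}\tau^{-1}{\bf 1}_\cG+\Theta^{-1},\\
g(z)=\int_0^\infty V(z_{-t})\,e^{-\int_0^t\mu(z_{-t'})dt'}\,dt .
\end{gather*}
Then $V=Ag+\mu g$ and $|g|\le\epsilon\Theta$. Equivalently, $g$ is the mean
of $x(z)-x(z_{-T})$, where $T$ is a killing time with rate $\mu$. We claim
that
\begin{equation}\label{g}
\langle g^2\rangle\lesssim S .
\end{equation}

Fix $z$ and let $t=I(z)$. Times beyond $\Theta/\epsilon$ contribute
negligibly to $g$. Up to that time, $I$ stays within $\zeta$ of $t$ by
Eq.~(\ref{inv}). Let $d$ be the greatest distance reached in that time.
Outside an event of negligible probability, $\Omega_k$ holds for the
starting cell, and no site within $5nL$ has $|U_i-t|\le3\zeta$, except
possibly the vertices of the starting triangle. Away from that triangle,
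the orbit then moves along an arc of level $t$, by Eq.~(\ref{barrier}).
Reaching distance $a\le4nL$ thus requires two arms, formed by sites
independent of $t$. For large $a$ their probability is at most
$a^{-1/4+\delta}$ if $|t|\le a^{-(1-\delta)/\nu}$, and at most
$\exp(-a^{\delta/3})$ otherwise. Since $t$ has a bounded density,
\begin{equation}\label{tail}
{\rm Prob}(d\ge a)\lesssim a^{-1/4-1/\nu},\qquad 1\le a\le4nL .
\end{equation}

If the orbit reaches distance $4nL$, it has crossed the cell of a live
block at a distance between $nL$ and $3nL$. There it has followed a long
contour, so $|t|<h$, and it has passed through the gates of at least
$\ell/2$ nonexceptional steep bonds. By Eq.~(\ref{drift}), each bond takes
a time of at least $c\epsilon^{-2}$ in $\cG$. The accumulated damping is
then at least $cL^{5\delta}\ell/\epsilon^2\tau\ge cL^\delta$, and the rest
of the orbit contributes negligibly. Thus $|g|\le\min(d,4nL)$, up to an
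error that is negligible in mean square. Integrating Eq.~(\ref{tail})
against $a\,da$ proves Eq.~(\ref{g}).

Now substitute $V=Ag+\mu g$ into $D=\langle V\chi\rangle$. Using
$A\chi=Au-V$ and $\langle gAg\rangle=0$, we get the exact identity
\[
D=\langle\mu g^2\rangle-\langle g\,Au\rangle
+\langle\mu g(\chi-\bar\chi)\rangle+\langle\mu g\bar\chi\rangle ,
\]
where $\bar\chi=\bar\chi_k$ on cell $k$. We show that each term is
\begin{equation}\label{each}
\lesssim S/\tau+(SD/\tau)^{1/2}.
\end{equation}
For the first two this follows from Eqs.~(\ref{energy}) and (\ref{g}).

In the third term, $\chi-\bar\chi=(u-\bar c_k)-(x-x_k)$. By
Eqs.~(\ref{poinc2}) and (\ref{coarse}),
$\langle{\bf 1}_\cG{\bf 1}_{\Omega_k}(\chi-\bar\chi)^2\rangle
\lesssim\tau D+S$. Schwarz's inequality and Eq.~(\ref{g}) give
Eq.~(\ref{each}) for this part. By the crude bound, the complement of
$\Omega_k$ and the part $\Theta^{-1}$ of $\mu$ contribute negligible
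multiples of $(1+\tau D)^{1/2}$.

The fourth term is $\langle J_0\bar\chi_0\rangle$, where $J_k$ is the
average of $\mu g$ over cell $k$. By Eqs.~(\ref{poinc2}) and (\ref{g}),
\[
\langle J_k^2\rangle\lesssim\tau^{-2}(S/L^2)\langle g^2\rangle+\Theta^{-2}S
\lesssim(S/\tau L)^2 .
\]
We have no useful bound on $\bar\chi_0$ itself as $\lambda\to0$, so we
must extract a gradient. Order the cells lexicographically. Let $\Delta_k$
be the change in the conditional expectation when the $U_i$ of cell $k$
are revealed after those of all earlier cells. Since
$\langle J_0\rangle=\langle V-Ag\rangle=0$, we have
$J_0=\sum_k\Delta_kJ_0$.

The sum of the $J_k$ over a large box is proportional to
$\int(V-Ag)$, that is, to the flux of $g$ through the boundary. The
dependence of $g$ on cell $0$ decays exponentially at distances beyond
$\Theta$. Hence $\sum_k\Delta_0J_k=0$, and stationarity gives
\[
\langle J_0\bar\chi_0\rangle
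=\sum_k\big\langle(\Delta_0J_k)(\bar\chi_k-\bar\chi_0)\big\rangle .
\]
We saw above that stopping the orbit at distance $4nL$ changes $g$
negligibly in mean square. So $\Delta_0J_k$ is negligible for $k$ farther
than $10n$ from $0$, and it decays exponentially beyond $\Theta/\epsilon$.
By the crude bound these terms can be dropped, as can the events on which
$\Omega_0\cap\Omega_k$ fails. There remain $\lesssim1$ terms. In each of
them $\Delta_0$ is a contraction in mean square, and Eq.~(\ref{coarse})
gives the bound $(S/\tau L)[L+L(\tau D/S)^{1/2}]$. This is again
Eq.~(\ref{each}).

Altogether $D\lesssim S/\tau+(SD/\tau)^{1/2}$, whence $D\lesssim S/\tau$.
This proves Eq.~(\ref{goal}). Letting $\delta\to0$ completes the proof of
the theorem.
\vskip 0.2cm

We finally compare Eq.~(\ref{new}) with the earlier law and with
experiment. At $P=P_*$ the theorem gives the value $P^{\alpha_0+o(1)}$ of
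Eq.~(\ref{old}). Beyond that point Eq.~(\ref{old}) is too large by a
power, which is $(P/P_*)^{18/91}$ for $\gamma=0$. A small ratio of
cyclotron radius to correlation length is therefore not sufficient for
Eq.~(\ref{old}) to hold. The exponent $0.65$ measured in Ref.~\cite{Z}
lies between $4/7$ and $10/13$. It was obtained at $P\approx6$, however,
so our asymptotic result should not be taken as an explanation of it. The
theorem does not address $P\ll P_*$, Gaussian fields, or purely
small-angle scattering. Nor does it address $\tau\to\infty$ at fixed
$\epsilon$, where nonadiabatic transport \cite{Fogler,Evers} is expected to
take over.

In summary, we have derived matching upper and lower bounds on the dc
conductivity in a smooth RMF from the Boltzmann equation with the exact
orbits. They hold from the threshold $P_*$ up to any power of $1/\epsilon$.
The enhancement exponent there is $1-1/(\nu d_f)$, which for regular saddle
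statistics is $4/7$.

\end{document}
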